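\documentclass[twoside]{amsart}

\usepackage{amsmath, amssymb, amsthm}

\newcommand{\A}{\mathcal{A}}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{A Short Proof of Li's Strict Quantization Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, elementary proof of Li's theorem that every almost
Poisson manifold has a strict quantization, including its
equivariant form.
\end{abstract}

\maketitle

\section{Introduction}
\label{intro:sec}

To quantize a Poisson manifold is to assign operators to its
functions so that commutators reproduce the bracket to first order in
$\hbar$. With formal power series in place of operators this is
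always possible, by a theorem of Kontsevich \cite{Kontsevich}. The
$C^*$-algebraic theory, in which $\hbar$ is a real number and errors
are measured in norm, goes back to Rieffel \cite{Rieffel89}. We are
concerned with the variant called strict quantization
\cite{Landsman, Rieffel98}, in the form used by Li \cite{Li}.

The notion makes sense without the Jacobi identity. An
\emph{almost Poisson manifold} is a smooth manifold $M$ with a
bivector field $\Pi\in\Gamma(\wedge^2TM)$, and its bracket is
$\{f,g\}=\Pi(df,dg)$. Functions are complex-valued, $\Pi$ is extended
complex-bilinearly, and $C_\infty$ stands for continuous functions
vanishing at infinity.

\begin{definition} \label{sq:def}
Let $A\subseteq C_\infty(M)$ be a dense $*$-subalgebra of smooth
functions with $\{A,A\}\subseteq A$, and let $I\subseteq\mathbb{R}$
be a closed set having $0$ as an accumulation point. A
\emph{strict quantization} of $M$ over $I$ consists of a continuous
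field of $C^*$-algebras $\{\A_\hbar\}_{\hbar\in I}$ and linear maps
$\pi_\hbar:A\to\A_\hbar$ with the following properties:

(1) $\A_0=C_\infty(M)$, and $\pi_0$ is the inclusion;

(2) $\hbar\mapsto\pi_\hbar(f)$ is a continuous section for each
$f\in A$;

(3) for $f,g\in A$,
\[
\lim_{\hbar\to0}
\big\|[\pi_\hbar(f),\pi_\hbar(g)]/(i\hbar)-\pi_\hbar(\{f,g\})\big\|=0.
\]

It is \emph{faithful} if all the $\pi_\hbar$ are injective,
\emph{flabby} if $A\supseteq C_c^\infty(M)$, and \emph{Hermitian} if
all the $\pi_\hbar$ preserve the involution. Given a smooth
bracket-preserving action of a Lie group $G$ on $M$, it is
\emph{$G$-equivariant} if $G$ acts continuously on each $\A_\hbar$,
the action on $\A_0$ being the one induced from $M$, and each
$\pi_\hbar$ intertwines the actions.
\end{definition}

Natsume, Nest and Peter \cite{NNP} obtained strict quantizations of
compact symplectic manifolds under assumptions on the first two
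homotopy groups. The general existence theorem is due to Li
\cite[Theorem 1.2]{Li}, and our purpose is to give a short proof of
it.

\begin{theorem}[Li] \label{main:thm}
Suppose that a Lie group $G$ acts smoothly on an almost Poisson
manifold $(M,\Pi)$, preserving the bracket and some Riemannian
metric. Then $M$ admits a faithful, flabby, $G$-equivariant strict
quantization with $I=[0,1]$ and $A=C_c^\infty(M)$. With $G$ trivial,
this applies to every almost Poisson manifold.
\end{theorem}

Li's proof has an analytic part and a geometric part. The first goes
through the commutator construction of Brown and Pearcy \cite{BP},
quoting one of their lemmas, to obtain bounded operators that satisfy
the Heisenberg relations asymptotically. The second builds from these
a $C^*$-algebra with an action of a unitary group, embeds $T^*M$ in
the symplectic bundle $T^*M\oplus TM$, reduces the structure group by
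a compatible complex structure, and forms the associated bundle of
$C^*$-algebras. Faithfulness is proved by Haar averaging.

We keep three ideas from \cite{Li}: the operator $\pi_\hbar(f)$ is a
central copy of $f$ plus a small term linear in $df$; commuting
Heisenberg pairs come from a tensor product; and the field is a
subfield of a constant one. Both parts described above are replaced.
The analytic part becomes the multiplication of two explicit
$2\times2$ operator matrices. These are modelled on constructions of
Popa \cite{Popa}, Tao \cite{Tao}, and Drnov\v{s}ek and Kandi\'c
\cite{DK}; see Remark~\ref{origin:remark}. For the geometric part we
take \emph{all} operator-valued functions on the orthonormal frame
bundle. There the tangent bundle of $M$ becomes trivial, so a formula
like Li's for parallelizable manifolds \cite[Example 3.6]{Li} is
defined globally and is automatically equivariant. No symplectic or
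complex structure is needed, no group has to act on the coefficient
algebra, and faithfulness follows by reversing a frame.

Clou\^atre and Timko \cite{CT} have recently given another
construction for parallelizable almost Poisson manifolds, using
matrices of fixed size over a commutative $C^*$-algebra. Their
definition asks that $\|\pi_\hbar(f)\|$ be continuous in $\hbar$ and
tend to $\|f\|$, but does not ask for a continuous field with fibre
$C_\infty(M)$ at $0$. The difference matters: by
Proposition~\ref{matrix:prop}, algebras of that kind cannot yield
Theorem~\ref{main:thm} when $\Pi\neq0$.

In Section~\ref{frame:sec} we state the one lemma we need and deduce
Theorem~\ref{main:thm}. Section~\ref{limit:sec}, which is not used in
the proof, records two limitations on constructions of this type. The
lemma is proved in Section~\ref{pair:sec}.

\section{Strict Quantizations on the Frame Bundle}
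\label{frame:sec}

We begin with the idea. For operators $T,S$ and scalars $a,b,a',b'$
one has
\begin{equation} \label{wedge:eq}
[aT+bS,\,a'T+b'S]=(ab'-a'b)[T,S].
\end{equation}
Thus a pair with $[T,S]\approx\hbar$ quantizes one decomposable
bivector, and several such pairs, commuting with one another,
quantize a sum of decomposable bivectors. Every basis of $T_xM$
expresses $\Pi_x$ as such a sum. To avoid choosing a basis, we use
all the orthonormal ones at once. The required pair is supplied by
the following lemma, proved in Section~\ref{pair:sec}.

\begin{lemma} \label{pair:lemma}
There are a nonzero Hilbert space $H$ and norm continuous paths
$T,S:[0,1]\to B(H)$ with $T(0)=S(0)=0$ and
\[
\big\|[T(\hbar),S(\hbar)]-\hbar 1\big\|\le 3\hbar^{5/4}
\qquad(0\le\hbar\le1).
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{main:thm}]
Let $n=\dim M$, and let $P$ be the orthonormal frame bundle of the
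invariant metric. Its points are the pairs $(x,e)$, where
$e=(e_1,\dots,e_n)$ is an orthonormal basis of $T_xM$. We write
$e^1,\dots,e^n$ for the dual basis. Put
\[
\mathcal{B}=C_\infty\big(P,B(H^{\otimes n})\big).
\]
The bundle $P\to M$ has compact fibre $O(n)$, so its projection is
proper and onto. Pulling back therefore identifies $C_\infty(M)$ with
a central $C^*$-subalgebra of $\mathcal{B}$. Set $\A_0=C_\infty(M)$
and $\A_\hbar=\mathcal{B}$ for $0<\hbar\le1$. These algebras form a
continuous field, whose continuous sections are the norm continuous
paths in $\mathcal{B}$ that start in $C_\infty(M)$.

For $f\in C_c^\infty(M)$ define $a_j(f),b_j(f)\in C_c(P)$ by
\[
a_j(f)(x,e)=df_x(e_j),\qquad b_j(f)(x,e)=\tfrac12\Pi_x(e^j,df_x).
\]
Let $T_j(\hbar)$ and $S_j(\hbar)$ be $T(\hbar)$ and $S(\hbar)$ acting
on the $j$-th factor of $H^{\otimes n}$, and define linear maps
$\pi_\hbar:C_c^\infty(M)\to\mathcal{B}$ by
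\begin{equation} \label{pi:eq}
\pi_\hbar(f)=f+\sum_{j=1}^n
\big(a_j(f)\,T_j(\hbar)+i\,b_j(f)\,S_j(\hbar)\big).
\end{equation}
This is norm continuous in $\hbar\in[0,1]$ and equals $f$ at
$\hbar=0$, which gives conditions (1) and (2) of
Definition~\ref{sq:def}.

For condition (3), fix $f,g\in C_c^\infty(M)$ and put
$c_j=a_j(f)b_j(g)-a_j(g)b_j(f)$. Since $df_x=\sum_jdf_x(e_j)e^j$, and
likewise for $g$, we have
\[
\sum_jc_j=\tfrac12\Pi(df,dg)-\tfrac12\Pi(dg,df)=\{f,g\}.
\]
Scalar functions are central and operators on different tensor
factors commute, so \eqref{wedge:eq} gives
\[
[\pi_\hbar(f),\pi_\hbar(g)]=i\sum_jc_j\,[T_j(\hbar),S_j(\hbar)].
\]
By Lemma~\ref{pair:lemma},
\[
\big\|[\pi_\hbar(f),\pi_\hbar(g)]/(i\hbar)-\{f,g\}\big\|
\le3\hbar^{1/4}\sum_j\|c_j\|_\infty .
\]
As $\pi_\hbar(\{f,g\})\to\{f,g\}$ in $\mathcal{B}$ when $\hbar\to0$,
condition (3) follows.

Replacing $e$ by $-e$ changes the sign of every $a_j(f)$ and
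$b_j(f)$. Hence
\[
\pi_\hbar(f)(x,e)+\pi_\hbar(f)(x,-e)=2f(x)1,
\]
and $\pi_\hbar$ is injective.

Finally, $G$ preserves the metric, so it acts continuously on $P$ by
$\gamma(x,e)=(\gamma x,d\gamma_x(e))$. Since $P$ is locally compact,
$F\mapsto F\circ\gamma^{-1}$ is a continuous action of $G$ on
$\mathcal{B}$, and it extends the given action on $C_\infty(M)$. The
chain rule and the invariance of $\Pi$ give
$a_j(f\circ\gamma)=a_j(f)\circ\gamma$ and
$b_j(f\circ\gamma)=b_j(f)\circ\gamma$. Thus
$\pi_\hbar(f\circ\gamma)=\pi_\hbar(f)\circ\gamma$ for all
$\gamma\in G$, which is equivariance.
\end{proof}

\section{Two Limitations}
\label{limit:sec}

The quantization \eqref{pi:eq} is local in the sense of
\cite[Definition 5.1]{Li}. Li showed that a local strict quantization
can be Hermitian only if $\Pi=0$ \cite[Corollary 5.3]{Li}. So for
$\Pi\ne0$ our quantization, like Li's, is not Hermitian, and no other
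choice of $T$ and $S$ would make it so.

One may also ask whether $B(H^{\otimes n})$ could be replaced by a
matrix algebra. A trace argument rules this out, whatever formula is
used for $\pi_\hbar$.

\begin{proposition} \label{matrix:prop}
Let $\{\A_\hbar,\pi_\hbar\}$ be a flabby strict quantization of
$(M,\Pi)$. Suppose that for some fixed $k$ every $\A_\hbar$ with
$\hbar\neq0$ is a $C^*$-subalgebra of $M_k(C_\hbar)$, where $C_\hbar$
is a commutative $C^*$-algebra. Then $\Pi=0$.
\end{proposition}
\begin{proof}
Suppose that the open set $U=\{x:\Pi_x\neq0\}$ is nonempty, and take
$0\neq h\in C_c^\infty(U)$. Choose nonzero $\hbar_m\in I$ tending to
$0$. Evaluating at suitable characters of $C_{\hbar_m}$, we get
$*$-homomorphisms $\rho_m:\A_{\hbar_m}\to M_k(\mathbb{C})$ that
preserve the norm of $\pi_{\hbar_m}(h)$. Fix a free ultrafilter
$\omega$ on $\mathbb{N}$ and put
\[
\rho(f)=\lim_{m\to\omega}\rho_m(\pi_{\hbar_m}(f))\qquad(f\in A).
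\]
Since $\|\pi_\hbar(f)\|\to\|f\|$, the limit exists, $\rho$ is
contractive, and $\rho(h)\neq0$. The continuous sections
$\pi_\hbar(f)\pi_\hbar(g)-\pi_\hbar(fg)$ and
$\pi_\hbar(f)^*-\pi_\hbar(f^*)$ vanish at $\hbar=0$, so $\rho$
extends to a $*$-homomorphism $C_\infty(M)\to M_k(\mathbb{C})$. Hence
$\tr\circ\rho$ is a finite sum of point evaluations, and one of the
points, say $x$, lies in $U$.

Choose $f,g\in C_c^\infty(M)$ with $\{f,g\}(x)=1$ whose supports miss
those of the points that differ from $x$. Then
$\tr\rho(\{f,g\})\ge1$. But commutators have trace zero, so
Definition~\ref{sq:def}(3) forces $\tr\rho(\{f,g\})=0$, a
contradiction.
\end{proof}

\section{An Asymptotic Heisenberg Pair}
\label{pair:sec}

It remains to prove Lemma~\ref{pair:lemma}.

\begin{proof}[Proof of Lemma~\ref{pair:lemma}]
Define isometries $u,v$ of $\ell^2(\mathbb{Z})$ by
$u\delta_k=\delta_{2k}$ and $v\delta_k=\delta_{2k+1}$. Then
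\[
u^*u=v^*v=uu^*+vv^*=1,\qquad u^*v=v^*u=0.
\]
Let $H=\ell^2(\mathbb{Z})\oplus\ell^2(\mathbb{Z})$. Writing
$t=\hbar^{1/4}$, put
\[
T(\hbar)=\begin{pmatrix} t^2u^* & t^3v^*\\ t & 0\end{pmatrix},
\qquad
S(\hbar)=\begin{pmatrix} 2t^2u & t^3(1+2vv^*)\\
2tv & 2t^2(u-vu^*)\end{pmatrix}.
\]
These paths are norm continuous and vanish at $\hbar=0$. Multiplying
out,
\[
TS=\begin{pmatrix} 4t^4 & -t^5u^*\\ 2t^3u & t^4(1+2vv^*)\end{pmatrix},
\qquad
ST=\begin{pmatrix} 3t^4 & 2t^5uv^*\\ 2t^3u & 2t^4vv^*\end{pmatrix}.
\]
So all entries of $[T,S]-t^41$ vanish except the upper right one,
$-t^5(u^*+2uv^*)$, whose norm is at most $3t^5$.
\end{proof}

\begin{remark} \label{origin:remark}
The matrices come from the identity
\[
\left[\begin{pmatrix} a & c\\ 1 & 0\end{pmatrix},
\begin{pmatrix} b & 1+dc\\ d & b-da\end{pmatrix}\right]
=\begin{pmatrix} [a,b]+[c,d]-1 & *\\ 0 & 1\end{pmatrix},
\]
valid in any unital ring. The right side is unipotent when
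$[a,b]+[c,d]=2$, which holds for $(a,b,c,d)=(u^*,2u,v^*,2v)$. We then
conjugate by $\operatorname{diag}(t,1)$ to shrink the corner, and
multiply both matrices by $t^2$.

Shrinking a unipotent commutator by a diagonal similarity is the
argument of \cite[Proposition 0.2]{Tao}, a result attributed there
essentially to Popa \cite{Popa}; in that argument the commutator is
supplied by \cite{BP}. The shape of our matrices and the use of two
isometries are adapted from \cite[Section 1]{Tao}, where a nonlinear
system is solved by the contraction principle in order to get much
sharper norm bounds than we need. Drnov\v{s}ek and Kandi\'c
\cite[Theorem 3.2]{DK} give explicit $4\times4$ matrices in two such
isometries with unipotent commutator. Suitably rescaled, their pair
would also serve in Section~\ref{frame:sec}, with a slower rate of
convergence.
\end{remark}

\end{document}
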